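\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{rhp}{Riemann--Hilbert problem}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\res}{res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}
\title{Fredholm determinant representation of all $\tau$-functions of Painlev\'e I, II and IV}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the $\tau$-function of every solution of Painlev\'e I, II and IV, for all values of the parameters, is the Fredholm determinant of a trace-class integrable operator with an elementary kernel. The identity holds in the whole complex plane and has no correction term. The same construction represents every Jimbo--Miwa--Ueno $\tau$-function, of any rank and with any number of regular or irregular poles, locally in the times and up to an elementary factor.
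\end{abstract}

\tableofcontents

\section{Introduction}

Let $\partial_\la\Phi=A(\la,t)\Phi$ be an isomonodromic family of rational linear systems, with formal solutions $Y_\nu e^{T_\nu}$ at the poles $a_\nu$. Jimbo, Miwa and Ueno \cite{JMU} attach to it a $\tau$-function by
\begin{equation}\label{jmu}
d\log\tau=\omega_{JMU}:=-\sum_\nu\res_{\la=a_\nu}\Tr\big[Y_\nu^{-1}Y_\nu'\,dT_\nu\big].
\end{equation}
Throughout, a prime is the derivative in the spectral variable, $d$ is the differential in the times $t$, and a dot is the derivative in one of the times. Our main examples are the three Painlev\'e equations without fixed finite singularities:
\begin{align}
&\mathrm{PI}: && q_{xx}=6q^2+x, && H=\tfrac12q_x^2-2q^3-xq,\label{p1}\\
&\mathrm{PII}: && q_{xx}=2q^3+xq+\alpha, && H=\tfrac12q_x^2-\tfrac12\big(q^2+\tfrac x2\big)^2-\big(\alpha-\tfrac12\big)q,\label{p2}\\
&\mathrm{PIV}: && q_x=\partial_pH,\ \ p_x=-\partial_qH, && H=(qp-\kappa_0)(2p-x)-(qp-\kappa_\infty)(q+x).\label{p4}
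\end{align}
Eliminating $p$ from \eqref{p4} gives the usual fourth equation with parameters $1-\kappa_0+2\kappa_\infty$ and $-2\kappa_0^2$. In each case $\tau$ is defined, up to a constant factor, by $\partial_x\log\tau=H$.

The linear system is recovered from its monodromy data through a Riemann--Hilbert problem (RHP) $\Psi_+=\Psi_-G$ on a contour $\Sigma$, where $+$ denotes the left side.

\begin{definition}
The \emph{Malgrange form} of this RHP is
\begin{equation}\label{mal}
\omega_\Sigma=\int_\Sigma\frac{d\la}{2\pi i}\Tr\big[\Psi_-^{-1}\Psi_-'\,dG\,G^{-1}\big].
\end{equation}
\end{definition}

Palmer \cite{Palmer} identified the zeros of $\tau$ with the points where the inverse monodromy problem has no solution. One would like to realize $\tau$ as a Fredholm determinant whose kernel can be written down from the monodromy data. The Airy kernel \cite{TW} does this for a one-parameter family of solutions of PII. For generic solutions of Painlev\'e VI, V and III, such kernels are built from auxiliary linear systems that are solvable in classical special functions \cite{GL,CGL,LNR}. For a RHP on a simple closed curve, Bertola \cite{B17} obtained an integrable operator, in the sense of Its, Izergin, Korepin and Slavnov \cite{IIKS}, by splitting the jump into unipotent factors on nearby curves.

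The closest earlier work is that of Desiraju \cite{D}. It poses the question for Painlev\'e I, II and IV, and answers it for PII with $\alpha=0$ and Stokes multipliers such that $1-s_1s_3\notin(-\infty,0]$. The kernel there contains integrals of parabolic cylinder functions, and the point $x=0$ is excluded. The logarithmic derivatives of $\tau$ and of the determinant differ by a term that contains further such integrals. Hao and Neitzke \cite{HN} later proposed regularized determinants on spectral networks, with a renormalization at the vertices. For PI, the authors of \cite{KRSST} report that they know of no explicit determinant formula.

The difficulty is that the Stokes rays meet at a point where their jumps are not small, so the natural integrable operator is not compact. We remove this singularity with a parametrix that is elementary and \emph{does not depend on the time}. Because it does not depend on the time, it contributes nothing to the logarithmic derivative of the determinant.

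We state the result for PII in full. Let $e_i$ be the standard basis vectors, $E_{ij}=e_ie_j^T$ and $\sigma_3=\diag(1,-1)$. Put
\[
\ell=\alpha-\tfrac12,\qquad \theta=\frac{\la^3}{3}-\frac{x\la}{2},\qquad \varphi(\la)=e^{-\la^{1/3}},
\]
and let $E_k=E_{12}$ for odd $k$ and $E_k=E_{21}$ for even $k$. A solution of \eqref{p2} has Stokes multipliers $s_1,\dots,s_6$, those of the Jimbo--Miwa system \eqref{lax2}. They satisfy $(1+s_1E_1)\cdots(1+s_6E_6)=e^{2\pi i\ell\sigma_3}$. On the Riemann surface of $\log\la$ define
\begin{gather*}
P_k(\la)=\la^{(1-\varphi)\ell\sigma_3}(1+s_1\varphi E_1)\cdots(1+s_k\varphi E_k),\qquad 0\le k\le6,\\
J(\la)=P_6(\la)\,e^{-2\pi i\ell\sigma_3}\,P_0(\la e^{-2\pi i})^{-1}.
\end{gather*}
For $k\le6$ let $\gamma_k$ be the ray $\arg\la=(2k-7)\pi/6$. The entry $J_{11}$ has finitely many zeros with $5\pi/6<\arg\la<\pi$. Choose an open subsector without zeros, and three rays $\gamma_7,\gamma_8,\gamma_9$ in it, in counterclockwise order. Let $\Gamma$ be the union of the nine rays, oriented outwards, and let
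\begin{equation}\label{space}
\cH=L^2(\Gamma,\rho^2|d\la|),\qquad \rho(\la)=|\la|^{1/8}e^{-|\la|^{1/4}}.
\end{equation}
Define a vector $f$ and a weight $w$ on $\Gamma$ by
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{ray}&f&w\\ \hline
\gamma_k,\ k=1,3,5&P_ke_1&s_k(e^{-2i\theta}-\varphi)\\
\gamma_k,\ k=2,4,6&P_ke_2&s_k(\varphi-e^{2i\theta})\\
\gamma_7&e_2&(1-J_{11}-J_{21})/J_{11}\\
\gamma_8&e_1-e_2&J_{11}-1\\
\gamma_9&e_1&(1-J_{11}+J_{12})/J_{11}
\end{array}
\]

\begin{theorem}\label{thm1}
Let $\alpha\in\C$ and let $q$ be any solution of \eqref{p2}. The operator
\begin{equation}\label{ker2}
(\K_xh)(\la)=\int_\Gamma\frac{d\mu}{2\pi i}\,\frac{\det[f(\la),f(\mu)]}{\la-\mu}\,w(\mu,x)\,h(\mu)
\end{equation}
is of trace class on $\cH$ and is entire in $x$. The $\tau$-function of $q$ is
\[
\tau(x)=\det(1-\K_x),\qquad x\in\C .
\]
Its zeros are simple and are exactly the poles of $q$ with residue $+1$. If $\widetilde\tau$ is the determinant for the solution $-q$, with parameter $-\alpha$, then $q=\partial_x\log(\tau/\widetilde\tau)$.
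\end{theorem}

\begin{theorem}\label{thm2}
For every solution of \eqref{p1}, and every solution of \eqref{p4} with $\kappa_0,\kappa_\infty\in\C$, we have $\tau(x)=\det(1-\K_x)$ for all $x\in\C$. Here $\K_x$ is the trace-class operator \eqref{ker}, whose elementary kernel is built from the Stokes multipliers and the data \eqref{data1} or \eqref{data4}, respectively.
\end{theorem}

\begin{theorem}\label{thm3}
Consider any isomonodromic family in the sense of \cite{JMU}. Thus the rank, the number of poles and their orders are arbitrary, and the leading coefficient at each pole has distinct eigenvalues (distinct modulo $\mathbb Z$ at a simple pole). Near every point of the space of times there is a holomorphic family of trace-class integrable operators $\K_t$, with piecewise elementary kernels built from the monodromy data, such that
\[
d\log\det(1-\K_t)=\omega_{JMU}+\eta .
\]
The form $\eta$ is closed, rational and explicit, see \eqref{eta}. It involves only the times and the exponents of formal monodromy.
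\end{theorem}

We add four comments.
\begin{itemize}
\item[1.] The $\tau$-function of \cite{D} comes from the Flaschka--Newell system. It too equals a determinant of the form \eqref{ker2}, for all Stokes data, including the Hastings--McLeod case $s_1s_3=1$. Under the hypothesis of \cite{D}, six rays suffice (Remark \ref{remFN}).
\item[2.] The proofs use only a local solution of the Painlev\'e equation. That $\tau$ is entire comes out as a consequence.
\item[3.] The choice of $\gamma_7,\gamma_8,\gamma_9$ affects only a nonzero constant factor. Some such choice is unavoidable: no formula for the PII $\tau$-function can be continuous in the Stokes data everywhere (Proposition \ref{nogo}).
\item[4.] Theorem \ref{thm3} is local in the times, although the base point may be a zero of $\tau$. We do not derive the Fourier expansions of $\tau$ that are one motivation of \cite{D}.
\end{itemize}

The splitting of a jump into unipotent factors is taken from \cite{B17}, and the resolvent formula from \cite{IIKS}. The variational formula follows \cite{BC}, and the passage from \eqref{mal} to \eqref{jmu} follows \cite{B10}. We prove the versions that we need.

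\section{Setup}\label{sec2}

Sections \ref{sec2}--\ref{sec4} treat $N\times N$ systems whose only singular point is $\infty$. The data are the following.
\begin{itemize}
\item A constant traceless diagonal matrix $L$ and a constant $U\in SL(N,\C)$. We put $M=U^{-1}e^{2\pi iL}U$.
\item A diagonal matrix $T(\la,t)=\diag(T_1,\dots,T_N)$, polynomial in $\la^{1/2}$ without constant term and holomorphic in $t$ in a domain $\mathcal T$, such that $T(\la e^{2\pi i})=M^{-1}T(\la)M$.
\item Outward rays $\gamma_1,\dots,\gamma_m$ with $-\pi<\arg\gamma_1<\dots<\arg\gamma_m<\pi$. Their union is $\Sigma$. They divide $|\arg\la|\le\pi$ into closed sectors $\Omega_0,\dots,\Omega_m$, in counterclockwise order.
\item Constant matrices $S_k=1+s_kE_k$, where $E_k=E_{ij}$ for some $i\ne j$ depending on $k$, such that
\begin{equation}\label{cyclic}
S_1\cdots S_m=M .
\end{equation}
On $\gamma_k$ we require $\operatorname{Re}(T_i-T_j)\le C-c|\la|^{1/2}$ with $c>0$, locally uniformly in $t$.
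\end{itemize}

\begin{rhp}\label{rhp1}
Find an entire invertible matrix $\Phi_0(\la)$ with the following property. Put $\Phi_k=\Phi_0S_1\cdots S_k$ and $\Psi_k=\Phi_ke^{-T}$. Then, as $\la\to\infty$ in a sector slightly wider than $\Omega_k$,
\[
\Psi_k\sim\widehat\Psi:=Y(\la)\la^LU,\qquad Y=\sum_{n\ge0}Y_n\la^{-n},\quad\det Y_0\neq0,
\]
with a formal series $Y$ that is the same for all $k$.
\end{rhp}

We write $\Psi=\Psi_k$ in $\Omega_k$. Its jumps are
\begin{equation}\label{jumps}
\Psi_k=\Psi_{k-1}G_k,\quad G_k=1+h_kE_k,\quad h_k=s_ke^{T_i-T_j};\qquad \Psi_m(\la)=\Psi_0(\la e^{-2\pi i})M .
\end{equation}

We use the classical description of the Stokes phenomenon \cite{BJL,FIKN}. Suppose that a polynomial system $\Phi'=A\Phi$ has the formal fundamental solution $\widehat\Psi e^T$, and that all $T_i-T_j$ with $i\ne j$ have the same positive degree. Call a direction singular if some $e^{T_i-T_j}$ decays fastest along it, and suppose that the negative axis is not singular. Between adjacent singular directions there is a canonical solution asymptotic to $\widehat\Psi e^T$, and the expansion holds in a wider sector. Adjacent canonical solutions differ by a product of matrices $1+sE_{ij}$, over the pairs $(i,j)$ that belong to the direction crossed. Placing these factors on distinct nearby rays gives data as above, together with a solution of RHP \ref{rhp1}. In an isomonodromic family the $s_k$ are constant.

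\subsection{Parametrices}

With $\varphi=e^{-\la^{1/3}}$, define
\begin{gather}
P_k(\la)=\la^{(1-\varphi)L}\,U\,(1+s_1\varphi E_1)\cdots(1+s_k\varphi E_k),\qquad 0\le k\le m,\label{P}\\
J(\la)=P_m(\la)M^{-1}P_0(\la e^{-2\pi i})^{-1}.\label{J}
\end{gather}
These matrices have determinant $1$ and do not depend on $t$.

\begin{lemma}\label{lemP}
There is $c>0$ such that, uniformly in $|\arg\la|\le5\pi/4$,
\[
P_k=US_1\cdots S_k+O(|\la|^{1/4})\quad(\la\to0),\qquad
P_k=\big(1+O(e^{-c|\la|^{1/3}})\big)\la^LU\quad(\la\to\infty).
\]
Moreover $J=1+O(|\la|^{1/4}e^{-c|\la|^{1/3}})$ throughout the sector $3\pi/4\le\arg\la\le5\pi/4$.
\end{lemma}

\begin{proof}
At $0$ we have $(1-\varphi)\log\la=O(|\la|^{1/4})$. At $\infty$ we have $|\varphi|\le\exp(-|\la|^{1/3}\cos\frac{5\pi}{12})$, which absorbs all powers of $\la$. This gives the estimates for $P_k$. The estimate for $J$ follows at $0$ from \eqref{cyclic}, and at $\infty$ from $\la^LU=(\la e^{-2\pi i})^LUM$.
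\end{proof}

\section{Reduction to a RHP with jumps trivial at the origin}\label{sec3}

The ratio $\Psi_kP_k^{-1}$ has unipotent jumps on $\Sigma$ and the jump $J$ on the negative axis. We first split $J$.

\begin{lemma}\label{lemfac}
There are constant vectors $u_1,v_1,\dots,u_r,v_r$ with $v_n^Tu_n=0$ such that every $J\in SL(N,\C)$ with nonzero leading principal minors factors as
\begin{equation}\label{fac}
J=F_1\cdots F_r,\qquad F_n=1+c_n(J)\,u_nv_n^T .
\end{equation}
The $c_n$ are rational functions that vanish at $J=1$, and their denominators are products of these minors.
\end{lemma}

\begin{proof}
For $N=2$ put $b=J_{11}-1$. Then
\begin{equation}\label{fac2}
J=\begin{pmatrix}1&0\\ \frac{J_{21}+b}{J_{11}}&1\end{pmatrix}
\begin{pmatrix}1+b&b\\-b&1-b\end{pmatrix}
\begin{pmatrix}1&\frac{J_{12}-b}{J_{11}}\\0&1\end{pmatrix},
\end{equation}
and the middle factor is $1+b(e_1-e_2)(e_1+e_2)^T$. For $N>2$ use the Gauss decomposition. Its unitriangular factors are products of matrices $1+cE_{ij}$. Its diagonal factor is the product of the blocks $\diag(\delta_i,\delta_i^{-1})$ in positions $i,i+1$, where $\delta_1,\dots,\delta_{N-1}$ are the minors. Apply \eqref{fac2} to each block.
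\end{proof}

By Lemma \ref{lemP}, the leading principal minors of $J(\la)$ tend to $1$ at $0$ and at $\infty$. So they have finitely many zeros with $3\pi/4\le\arg\la\le\pi$. Choose an open subsector that lies beyond $\gamma_m$ and contains no zero. In it choose outward rays $\gamma_{m+1},\dots,\gamma_{m+r}$ in counterclockwise order. On $\Gamma=\gamma_1\cup\dots\cup\gamma_{m+r}$ put
\begin{equation}\label{fgw}
(f,\ g^T,\ w)=\begin{cases}
\big(P_ke_i,\ \ e_j^TP_k^{-1},\ \ h_k-s_k\varphi\big)&\text{on }\gamma_k,\ k\le m,\text{ where }E_k=E_{ij},\\[2pt]
\big(u_n,\ \ v_n^T,\ \ c_n(J(\la))\big)&\text{on }\gamma_{m+n}.
\end{cases}
\end{equation}
Then $g^Tf=0$, and only $w$ depends on $t$. Replacing $P_k$ by $P_{k-1}$ changes neither $f$ nor $g$.

\begin{definition}
A smooth function $y$ on a ray is \emph{tame} if $|(\la\partial_\la)^ny|\le C_n(1+|\la|)^{C_n}$ for all $n\ge0$. It is \emph{small} if, for some $c>0$, $|(\la\partial_\la)^ny|\le C_n|\la|^{1/4}e^{-c|\la|^{1/3}}$ for all $n\ge0$.
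\end{definition}

The vectors $f,g$ are tame, and $w,\dot w$ are small, locally uniformly in $t$. For $f$, $g$ and $c_n(J)$ this follows from Lemma \ref{lemP} and Cauchy's estimates in a sector around the ray. For $s_k(e^{T_i-T_j}-\varphi)$ it follows by differentiation, since both exponentials equal $1$ at the origin and decay along $\gamma_k$.

\begin{proposition}\label{prop1}
Suppose that RHP \ref{rhp1} has a solution. Put $\Theta=\Psi_kP_k^{-1}$ in $\Omega_k$, and multiply $\Theta$ on the right by $F_n$ on crossing $\gamma_{m+n}$ counterclockwise. Then $\Theta^{\pm1}$ are holomorphic and bounded in $\C\setminus\Gamma$, their boundary values are tame, and
\begin{equation}\label{theta}
\Theta_+=\Theta_-\,(1+wfg^T)\quad\text{on }\Gamma .
\end{equation}
\end{proposition}

\begin{proof}
On $\gamma_k$ with $k\le m$, the relation $E_k^2=0$ gives
\[
\Theta_+=\Psi_{k-1}(1+h_kE_k)(1-s_k\varphi E_k)P_{k-1}^{-1}=\Theta_-\big(1+wP_{k-1}E_kP_{k-1}^{-1}\big).
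\]
On the other rays \eqref{theta} holds by definition. Beyond the last ray, \eqref{jumps} and \eqref{J} give
\[
\Theta(\la)=\Psi_mP_m^{-1}J=\Psi_0(\la e^{-2\pi i})P_0(\la e^{-2\pi i})^{-1},
\]
so there is no jump on the negative axis. By Lemma \ref{lemP}, each piece of $\Theta$ tends to $\Phi_0(0)U^{-1}$ at $0$ and to $Y_0$ at $\infty$, in a sector slightly wider than its own. Both limits are invertible. Hence $\Theta^{\pm1}$ are bounded there, and Cauchy's estimates give tameness.
\end{proof}

\section{Integrable kernel and Fredholm determinant}\label{sec4}

\subsection{Integrable kernel}

On the space \eqref{space} define
\begin{equation}\label{ker}
(\K h)(\la)=\int_\Gamma K(\la,\mu)w(\mu)h(\mu)\,d\mu,\qquad K(\la,\mu)=\frac{g(\la)^Tf(\mu)}{2\pi i(\la-\mu)}.
\end{equation}

\begin{lemma}\label{lemtr}
Let $f,g$ be any tame vectors with $g^Tf=0$, and let $w$ be small. Then \eqref{ker} is of trace class on $\cH$, with trace $\int_\Gamma K(\la,\la)w(\la)\,d\la$. For the data \eqref{fgw}, it is holomorphic in $t\in\mathcal T$ in the trace norm.
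\end{lemma}

\begin{proof}
In the variable $y=\log|\la|$, the map $h\mapsto\rho|\la|^{1/2}h$ identifies $\cH$ with a finite sum of copies of $L^2(\R)$. Write $\la=\zeta e^y$ and $\mu=\tilde\zeta e^{\tilde y}$ with $|\zeta|=|\tilde\zeta|=1$. Up to a constant, each block of the kernel becomes
\begin{equation}\label{block}
\rho(\la)\cdot\frac{g(\la)^Tf(\mu)}{\zeta e^{(y-\tilde y)/2}-\tilde\zeta e^{(\tilde y-y)/2}}\cdot\frac{w(\mu)}{\rho(\mu)}.
\end{equation}
The functions $\rho$ and $w/\rho$ are Schwartz functions of $y$, and they remain so after multiplication by any power of $1+e^y$.

Every derivative of the middle factor is bounded by a constant times a power of $(1+e^y)(1+e^{\tilde y})$. If $\zeta\ne\tilde\zeta$, this holds because the reciprocal of the denominator is bounded with all its derivatives. If $\zeta=\tilde\zeta$, regard $f,g$ as functions of $y$ and use $g^Tf=0$ to write the factor as
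\[
-\frac{y-\tilde y}{2\zeta\sinh\frac{y-\tilde y}{2}}\int_0^1g(y)^T(\partial_yf)\big(y+\sigma(\tilde y-y)\big)\,d\sigma .
\]
So \eqref{block} is a Schwartz function on $\R^2$. Expansion in Hermite functions shows that such a kernel is of trace class, that its trace is the integral over the diagonal, and that its trace norm is bounded by a Schwartz seminorm. For \eqref{fgw} the kernel is holomorphic in $t$ with locally bounded seminorms, which gives the last claim.
\end{proof}

\begin{proposition}\label{prop2}
At every $t$ for which RHP \ref{rhp1} has a solution, $\det(1-\K)\ne0$ and
\begin{equation}\label{var}
\partial_t\log\det(1-\K)=\int_\Gamma\frac{d\la}{2\pi i}\,\hat g^T\hat f'\,\dot w,\qquad \hat f=\Theta_\pm f,\quad\hat g^T=g^T\Theta_\pm^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{theta}, $\hat f$ and $\hat g$ do not depend on the side. They are tame and $\hat g^T\hat f=0$. Define $R$ and $\cR$ by \eqref{ker} with $\hat f,\hat g$ in place of $f,g$. Lemma \ref{lemtr} applies to $\cR$.

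The function $\Theta$ is bounded and $\Theta_+-\Theta_-=w\hat fg^T$. For distinct $\la,\mu\notin\Gamma$, the residue theorem therefore gives
\[
\int_\Gamma\frac{d\xi}{2\pi i}\,\frac{w(\xi)\hat f(\xi)g(\xi)^T}{(\la-\xi)(\xi-\mu)}=\frac{\Theta(\mu)-\Theta(\la)}{\la-\mu}.
\]
Fix distinct $\la_0,\mu_0\in\Gamma\setminus\{0\}$. Multiply by $\hat g(\la_0)^T$ on the left and by $f(\mu_0)$ on the right, and let $\la\to\la_0$, $\mu\to\mu_0$ along normals to $\Gamma$. The numerator now vanishes at $\xi=\la_0$ and at $\xi=\mu_0$, so dominated convergence yields
\begin{equation}\label{resolv}
\int_\Gamma R(\la_0,\xi)w(\xi)K(\xi,\mu_0)\,d\xi=R(\la_0,\mu_0)-K(\la_0,\mu_0).
\end{equation}
Thus $(1+\cR)(1-\K)=1$. Since $\K$ is compact, $1-\K$ is invertible.

The operator $\dot\K$ has kernel $K(\la,\mu)\dot w(\mu)$. By \eqref{resolv}, $(1+\cR)\dot\K$ has kernel $R(\la,\mu)\dot w(\mu)$. Also $R(\la,\la)=-\hat g^T\hat f'/2\pi i$. Now \eqref{var} follows from $\partial_t\log\det(1-\K)=-\Tr[(1+\cR)\dot\K]$ and Lemma \ref{lemtr}.
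\end{proof}

\subsection{Malgrange forms}

\begin{proposition}\label{prop3}
At every $t$ for which RHP \ref{rhp1} has a solution,
\begin{equation}\label{main}
d\log\det(1-\K)=\omega_\Sigma=[\la^{-1}]\,\Tr\big[\widehat\Psi^{-1}\widehat\Psi'\,dT\big],
\end{equation}
where $[\la^{-1}]$ denotes the coefficient of $\la^{-1}$.
\end{proposition}

\begin{proof}
On $\Gamma\setminus\Sigma$ we have $\dot w=0$. On $\gamma_k\subset\Sigma$ the parametrix cancels:
\[
\hat f=\Psi_-e_i,\qquad \hat g^T=e_j^T\Psi_-^{-1},\qquad \dot w=\dot h_k .
\]
Since $\dot G_kG_k^{-1}=\dot h_kE_{ij}$, the integrand of \eqref{var} is that of \eqref{mal}. This proves the first equality.

For the second, put $W=\Tr[\Psi^{-1}\Psi'\dot T]$. In $\Omega_k$ it equals $\Tr[(\Phi_k^{-1}\Phi_k'-T')\dot T]$, which is bounded at $0$. By \eqref{jumps} and the symmetry of $T$, it has no jump on the negative axis. On $\gamma_k$ we have $\Tr[G_k^{-1}G_k'\dot T]=0$ and $G_k\dot TG_k^{-1}-\dot T=-\dot h_kE_k$. Hence
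\begin{equation}\label{Wjump}
W_+-W_-=-\dot h_k\Tr\big[\Psi_-^{-1}\Psi_-'E_k\big]=-\hat g^T\hat f'\,\dot w .
\end{equation}
Cauchy's theorem in the sectors, truncated at radius $\varrho$, gives
\[
\int_{\Sigma\cap\{|\la|<\varrho\}}\hat g^T\hat f'\,\dot w\,d\la=\oint_{|\la|=\varrho}W\,d\la .
\]
The expansion of $\Psi_k$ holds in a wider sector, so it may be differentiated. Thus $W\sim\Tr[\widehat\Psi^{-1}\widehat\Psi'\dot T]$ uniformly in $\arg\la$. This is a series in integer powers of $\la$, because $\la^LU\dot TU^{-1}\la^{-L}$ is single valued. Letting $\varrho\to\infty$ completes the proof.
\end{proof}

\begin{remark}\label{remFN}
The RHP of \cite{D} is the case $m=6$, $L=0$, $U=1$, $T=-i(\frac43\la^3+x\la)\sigma_3$, with
\begin{equation}\label{FN}
s_{k+3}=-s_k,\qquad s_1-s_2+s_3+s_1s_2s_3=0 .
\end{equation}
(Our numbering of the rays is shifted by three.) The $\tau$-function is defined there by $\omega_\Sigma$, so by \eqref{main} it equals $\det(1-\K)$.

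The proofs are unchanged if $s_k\varphi$ is replaced by $b_k(\varphi)$, where $b_k$ is entire, $b_k(0)=0$ and $b_k(1)=s_k$. When $1-s_1s_3=e^\kappa\ne0$, take
\[
b_1=s_1\varphi,\qquad b_3=\frac{1-e^{\kappa\varphi^2}}{s_1\varphi},\qquad b_2=\frac{b_1+b_3}{1-b_1b_3},\qquad b_{k+3}=-b_k,
\]
with $b_3=s_3\varphi$ instead if $s_1s_3=0$. These functions satisfy \eqref{FN} identically. Hence $J\equiv1$, and the operator lives on the six Stokes rays.
\end{remark}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

Fix a solution of the Painlev\'e equation near a regular point. In each case we give a pair $\Phi'=A\Phi$, $\Phi_x=B\Phi$, for which $A_x-B'+[A,B]=0$ is checked by substitution.

For the formal solutions $\widehat\Phi=\widehat\Psi e^T$ below, compatibility shows that $\widehat\Phi^{-1}(\partial_x-B)\widehat\Phi$ is independent of $\la$. It is therefore diagonal, and its leading terms show that it vanishes. So the canonical solutions also satisfy $\Phi_x=B\Phi$, and the $s_k$ do not depend on $x$ \cite{JMU,FIKN}.

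The leading term of each $T_i-T_j$ is independent of $x$. We may thus take $\mathcal T=\C$, and $\det(1-\K_x)$ is entire by Lemma \ref{lemtr}. It remains to show that the right side of \eqref{main} is $H\,dx$.

\subsection{Painlev\'e II}

Put $p=q_x-q^2-x/2$. Then $p_x=\ell-2qp$, $H=\frac12p^2+(q^2+\frac x2)p-\ell q$ and $H_x=p/2$. Let $u\ne0$ solve $u_x=-qu$. The pair of \cite{JM}, in a spectral variable $z$, is
\begin{equation}\label{lax2}
A=\begin{pmatrix}z^2+p+\frac x2&u(z-q)\\-\frac2u(pz+pq-\ell)&-z^2-p-\frac x2\end{pmatrix},\qquad
B=\frac12\begin{pmatrix}z&u\\-\frac{2p}u&-z\end{pmatrix}.
\end{equation}
Write the first column of the formal solution as $\psi\,(1,r)^T$. The Riccati equation $r'=A_{21}-2A_{11}r-A_{12}r^2$ and the relation $\psi'/\psi=A_{11}+A_{12}r$ give
\[
ur=-\frac pz+\frac{\ell-pq}{z^2}+\frac{p^2+xp}{2z^3}+\cdots,\qquad
\frac{\psi'}\psi=z^2+\frac x2+\frac\ell z+\frac H{z^2}+\cdots .
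\]
So $\widehat\Phi=(1+Y_1z^{-1}+\cdots)z^{\ell\sigma_3}e^{(z^3/3+xz/2)\sigma_3}$ with $(Y_1)_{11}=-H$. Since $\Tr A=0$, we also have $\Tr Y_1=0$.

Set $z=i\la$ and drop the constant right factor $i^{\ell\sigma_3}$. This gives $L=\ell\sigma_3$, $U=1$, $T=-i\theta\sigma_3$, and the six rays and matrices $E_k$ of the Introduction. The right side of \eqref{main} is a residue, so it can be computed in $z$. It equals $-\frac12\Tr[Y_1\sigma_3]\,dx=H\,dx$.

To obtain \eqref{ker2}, use the factorization \eqref{fac2}. Since $\det P_k=1$, we have $g(\la)^Tv=\epsilon(\la)\det[f(\la),v]$ for every $v\in\C^2$, where $\epsilon=-1$ on $\gamma_2,\gamma_4,\gamma_6,\gamma_7$ and $\epsilon=1$ on the other rays. Conjugation by $\epsilon$ turns \eqref{ker} into \eqref{ker2}.

The Hamiltonians of $(q,\alpha)$ and $(-q,-\alpha)$ differ by $q$. Hence $q=\partial_x\log(\tau/\widetilde\tau)$, and $q$ is meromorphic. By \eqref{p2}, its poles are simple with residue $\varepsilon=\pm1$. At such a pole $x_0$,
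\[
\partial_x^2\log\tau=\frac p2=-\frac{1+\varepsilon}{2(x-x_0)^2}+O\Big(\frac1{x-x_0}\Big),
\]
so $\tau$ vanishes to order $(1+\varepsilon)/2$. Where $q$ is regular, so is $H$, and $\tau\ne0$. This proves Theorem \ref{thm1}.\qed

\subsection{Painlev\'e I}

We use the standard pair (see \cite{JM,FIKN}) in the form
\[
A=\begin{pmatrix}-q_x&2\la^2+2q\la+2q^2+x\\2(\la-q)&q_x\end{pmatrix},\qquad
B=\begin{pmatrix}0&\la+2q\\1&0\end{pmatrix}.
\]
For a column $\psi\,(r,1)^T$, the system reads
\[
\psi'/\psi=2(\la-q)r+q_x,\qquad(\psi'/\psi)^2=4\la^3+2x\la+2H-2(\la-q)r'.
\]
It has a formal solution with $r=\la^{1/2}(1+O(\la^{-1}))$ and
\[
\psi'/\psi=2\la^{3/2}+\tfrac x2\la^{-1/2}-\tfrac14\la^{-1}+\tfrac H2\la^{-3/2}+O(\la^{-2}).
\]
Changing the sign of $\la^{1/2}$ gives a second column. Thus $\widehat\Psi=\la^LUV$, where $V=1-H\sigma_3\la^{-1/2}+O(\la^{-1})$ and
\begin{equation}\label{data1}
L=\tfrac14\sigma_3,\qquad U=\frac1{\sqrt2}\begin{pmatrix}1&-1\\1&1\end{pmatrix},\qquad T=\big(\tfrac45\la^{5/2}+x\la^{1/2}\big)\sigma_3 .
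\end{equation}
The series $Y=\widehat\Psi U^{-1}\la^{-L}$ is even in $\la^{1/2}$, and its leading term is $Y_0=1-HE_{12}$. With $\sigma_1=E_{12}+E_{21}$ we have $U^{-1}\sigma_3U=-\sigma_1$. So $M=-i\sigma_1$, and $T$ has the required symmetry. There are five rays $\arg\gamma_k=2\pi(k-3)/5$, with $E_k=E_{21}$ for odd $k$ and $E_k=E_{12}$ for even $k$. Finally,
\[
\widehat\Psi^{-1}\widehat\Psi'=V^{-1}V'-\frac1{4\la}V^{-1}\sigma_1V
\]
has diagonal part $\frac H2\sigma_3\la^{-3/2}+O(\la^{-2})$. As $\partial_xT=\la^{1/2}\sigma_3$, the right side of \eqref{main} is $H\,dx$.

\subsection{Painlev\'e IV}

We use a $3\times3$ polynomial pair, of the type found in \cite{JKT}. Let $u,v\ne0$ solve $u_x=(2p-x)u$ and $v_x=(q+x)v$, and put
\[
A=\begin{pmatrix}x&(qp-\kappa_0)/u&(qp-\kappa_\infty)/v\\u&z&-2pu/v\\v&qv/u&-z\end{pmatrix},\qquad
B=\begin{pmatrix}z&-A_{12}&A_{13}\\-u&0&0\\v&0&0\end{pmatrix}.
\]
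The formal solution is $(1+Y_1z^{-1}+\cdots)z^Le^T$, with
\begin{equation}\label{data4}
L=\diag(\kappa_0-\kappa_\infty,-\kappa_0,\kappa_\infty),\quad U=1,\quad T=\diag\big(xz,\tfrac12z^2,-\tfrac12z^2\big),\quad z=e^{i\pi/4}\la .
\end{equation}
As before, we drop the constant factor $e^{i\pi L/4}$. There are twelve rays, three near each of the directions $\arg\la=\pm\pi/4,\pm3\pi/4$. For the first column $\psi\,(1,r_2,r_3)^T$ we find
\[
r_2=-\frac uz+\frac{(2p-x)u}{z^2}+\cdots,\qquad r_3=\frac vz-\frac{(q+x)v}{z^2}+\cdots,
\]
and therefore
\[
\frac{\psi'}\psi=x+A_{12}r_2+A_{13}r_3=x+\frac{\kappa_0-\kappa_\infty}z+\frac H{z^2}+\cdots .
\]
The right side of \eqref{main} is $-(Y_1)_{11}\,dx=H\,dx$. This completes the proof of Theorem \ref{thm2}.\qed

\subsection{Dependence on the Stokes data}

The next statement is a concrete case of the principle, stressed in \cite{B17}, that $\tau$ is a section of a line bundle.

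\begin{proposition}\label{nogo}
Fix $\alpha$, and let $\mathcal S\subset\C^6$ be the set of Stokes data of the systems \eqref{lax2}. There is no continuous $D:\C\times\mathcal S\to\C$ such that $D(\cdot,s)$ is a nonzero multiple of the $\tau$-function of $q$ whenever $s$ belongs to $q$.
\end{proposition}

\begin{proof}
Suppose that $D$ exists. The Stokes data depend continuously on $(x,q,p,u)\in\C^3\times\C^*$. So $D(x,s(x,q,p,u))$ is continuous on this space. It has no zeros, because $\tau\ne0$ at regular points of $q$. Its winding number along any loop is thus $n$ times that of $u$, for a fixed integer $n$.

Along a solution, $u$ is a constant multiple of $\widetilde\tau/\tau$. A small circle around a pole of $q$ with residue $\varepsilon$ therefore gives a loop on which $s$ is constant, $u$ winds $-\varepsilon$ times, and $D$ winds $(1+\varepsilon)/2$ times. Equation \eqref{p2} has Laurent series solutions with either residue. The case $\varepsilon=-1$ gives $n=0$, and the case $\varepsilon=1$ gives $n=-1$, a contradiction.
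\end{proof}

\section{Proof of Theorem \ref{thm3}}

We gather all the jumps at one regular point and insert the parametrix \eqref{P} in a polygon around it.

At the pole $a_\nu$ the formal solution is $Y_\nu e^{T_\nu}$. Here $Y_\nu$ is an invertible power series, and $T_\nu=Q_\nu+L_\nu\log(\la-a_\nu)$ is diagonal, with $Q_\nu$ a polynomial in $(\la-a_\nu)^{-1}$ without constant term. The times are the $a_\nu$ and the coefficients of the $Q_\nu$. The exponents $L_\nu$, the Stokes matrices and the connection matrices are constant, and $\sum_\nu\Tr L_\nu=0$.

We work near a point $t^0$. A fixed M\"obius change of $\la$ alters each $T_\nu$ by a function holomorphic at $a_\nu$. It therefore alters \eqref{jmu} by an explicit rational form in the times, which we count as part of $\eta$. So we may assume that $\infty$ is a regular point and that all $|a_\nu|>2$. Put
\[
L=-\sum_\nu L_\nu,\qquad T=\sum_\nu\Big[Q_\nu(\la)-Q_\nu(0)+L_\nu\log\Big(1-\frac\la{a_\nu}\Big)\Big],\qquad\Lambda=\la^Le^T .
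\]
Then $T$ is holomorphic in $|\la|\le2$ with $T(0)=0$, and $\Lambda$ is regular at $\infty$. The function $D_\nu=\log\Lambda-T_\nu$ is holomorphic at $a_\nu$.

\medskip\noindent\emph{Step 1: the contour.}
Join $0$ to the poles by cuts that meet only at $0$. On their complement fix a branch of $\Lambda$ and the fundamental solution $\Phi$ to which the connection matrices refer. Multiply the canonical solutions at each pole by a constant scalar, so that the connection matrix has determinant $1$. Write that matrix as a product of matrices $1+sE_{ij}$.

Surround the cut to $a_\nu$ by nested loops based at $0$, one for each of these factors. Inside the innermost loop draw one edge from $0$ to $a_\nu$ for each elementary Stokes factor. The edge ends in a straight segment along which the corresponding exponential decays.

Let $\Phi^\sharp$ equal $\Phi$ outside the loops. On crossing a loop or an edge, multiply it by the corresponding factor, so that near $a_\nu$ it is asymptotic to $Y_\nu e^{T_\nu}$. Across the cuts, $\Phi^\sharp$ and $\Lambda$ have the same jumps. Hence $X=\Phi^\sharp\Lambda^{-1}$ jumps only on the loops and edges, which we call \emph{main arcs}. Its jumps are $1+s\,\Lambda E_{ij}\Lambda^{-1}$ with $s$ independent of $t$, and
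\begin{equation}\label{Xasym}
X\sim Y_\nu e^{-D_\nu}\qquad(\la\to a_\nu).
\end{equation}

Draw the main arcs so that they meet the closed unit disc in radii $[0,p_k]$, $1\le k\le m$, where $p_0=-1,p_1,\dots,p_m$ are the vertices of a regular polygon in counterclockwise order. We may assume $m\ge2$ by adding a loop with $s=0$. Reversing the orientation of an arc changes the signs of both $s$ and $d\la$, which affects no formula below.

In the $k$-th sector of the disc, $X=\Phi_ke^{-T}\la^{-L}$, with the principal branch of $\la^L$ and with $\Phi_k$ holomorphic in the disc. We have $\Phi_k=\Phi_{k-1}S_k$ with constant $S_k=1+s_kE_k$. Since $X$ has no jump on $[-1,0]$, we get $S_1\cdots S_m=e^{2\pi iL}$. This is \eqref{cyclic} with $U=1$.

\medskip\noindent\emph{Step 2: the parametrix.}
Define $P_k$ and $J$ by \eqref{P} and \eqref{J}, now with
\[
\varphi(\la)=\exp\Big(-\sum_{k=0}^m\frac{\la}{p_k-\la}\Big).
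\]
Then $\varphi(0)=1$, and $\varphi=O(e^{-c/|\la-p_k|})$ as $\la\to p_k$ nontangentially from inside the disc. Put $\Theta=\Phi_ke^{-T}P_k^{-1}$ in the triangle with vertices $0,p_k,p_{k+1}$, where $p_{m+1}=p_0$. Put $\Theta=X$ outside the polygon.

On the main arcs $\Theta$ satisfies \eqref{theta}. Inside the polygon the data are those of \eqref{fgw}. Outside they are $f=e_i$, $g=e_j$ and $w=s\Lambda_{ii}/\Lambda_{jj}$.

The remaining jumps are $J$ on $[0,p_0]$ and $\la^LP_k^{-1}$ on the sides of the polygon. They are independent of $t$ and have determinant $1$. As in Lemma \ref{lemP}, they differ from $1$ by $O(|\la|^{1/4})$ at $0$ and by $O(e^{-c/|\la-p_k|})$ at $p_k$. Their leading principal minors therefore have finitely many zeros in a thin lens around each segment. Move the segment off these zeros, keeping its ends fixed. Then use Lemma \ref{lemfac} to split it into nearby arcs that are straight, with distinct directions, near their ends.

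Let $\Gamma$ be the union of all the arcs. Then $\Theta^{\pm1}$ are bounded and \eqref{theta} holds on $\Gamma$. The vectors $f,g$ do not depend on $t$, and $\dot w=0$ off the main arcs.

\medskip\noindent\emph{Step 3: the operator.}
Define $\K$ by \eqref{ker} on $L^2(\Gamma,\rho^2|d\la|)$. Here $\rho$ is smooth and positive inside each arc. It equals $|\la|^{1/8}$ near $0$, and $\exp(-|\la-p|^{-1/2})$ near any other endpoint $p$ of that arc.

A main arc passes through $p_k$, where $\varphi$ vanishes to infinite order. Rescale $f$ and $g$ outside the polygon so that near $p_k$ they equal $\la^Le_i$ and $\la^{-L}e_j$, keeping $wfg^T$ fixed. This only conjugates $\K$ by a bounded invertible multiplication operator, and it makes $f,g,w$ smooth through $p_k$. The vectors $\hat f=\Phi_ke^{-T}e_i$ and $\hat g^T=e_j^Te^T\Phi_k^{-1}$ are then smooth there as well.

Parametrize each arc by $y\in\R$ so that, for large $|y|$, the distance to the endpoint is $e^{-|y|}$. We claim that the weighted kernels of $\K$ and $\cR$ are again Schwartz functions. Near $0$ this is the proof of Lemma \ref{lemtr}. At any other vertex $p$ the arcs meet at nonzero angles. So $K$, $R$ and their derivatives are bounded by negative powers of the distance to $p$, measured along the arcs that end at $p$. On those arcs $\rho$ and $w/\rho$ vanish to infinite order, which proves the claim.

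When $a_\nu$ moves, move the ends of the edges by $\la\mapsto\la+\chi_\nu(\la)(a_\nu-a_\nu^0)$. Here $\chi_\nu$ is a smooth cutoff equal to $1$ near $a_\nu^0$, supported where $f$ and $g$ are constant on each edge. Pulled back to the fixed contour, $\K$ is holomorphic in $t$ in the trace norm. Its Fredholm series
\[
\det(1-\K)=\sum_{n\ge0}\frac{(-1)^n}{n!}\int_{\Gamma^n}\det\big[K(\la_a,\la_b)\big]_{a,b=1}^n\prod_{a=1}^nw(\la_a)\,d\la_a
\]
may thus be differentiated term by term. On the moving parts of $\Gamma$ the integrand is holomorphic in each $\la_a$, and it vanishes to infinite order at $a_\nu$. The motion of the contour therefore contributes exact derivatives, whose integrals vanish. So only $w$ has to be differentiated, and the proof of Proposition \ref{prop2} gives \eqref{var} at every regular point of the family.

\medskip\noindent\emph{Step 4: the residues.}
Put $W=\Tr[X^{-1}X'\dot T]$. The matrix $\dot T$ is rational in $\la$, has poles only at the $a_\nu$, and vanishes at $0$. So $W$ is bounded at $0$ and is $O(\la^{-2})$ at $\infty$. The computation \eqref{Wjump} gives $W_+-W_-=-\hat g^T\hat f'\dot w$ on the main arcs. By Cauchy's theorem and \eqref{Xasym},
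\[
\partial_t\log\det(1-\K)=-\sum_\nu\res_{a_\nu}W=-\sum_\nu\res_{a_\nu}\Tr\big[(Y_\nu^{-1}Y_\nu'-D_\nu')\,\dot T\big].
\]
Since $\dot T-\dot T_\nu$ is holomorphic at $a_\nu$, we may replace $\dot T$ by $\dot T_\nu$ in the $\nu$-th term. Hence $d\log\det(1-\K)=\omega_{JMU}+\eta$, where
\begin{equation}\label{eta}
\eta=\sum_\nu\res_{\la=a_\nu}\Tr\Big[\Big(\frac L\la+\sum_{\mu\ne\nu}T_\mu'\Big)dT_\nu\Big].
\end{equation}
This form is rational in the times. It is closed because $\omega_{JMU}$ is closed \cite{JMU}, so its primitive is an elementary function.\qed

\begin{thebibliography}{99}
\bibitem{BJL} W. Balser, W. B. Jurkat, D. A. Lutz, \emph{A general theory of invariants for meromorphic differential equations, I, II}, Funkcial. Ekvac. 22 (1979).
\bibitem{B10} M. Bertola, \emph{The dependence on the monodromy data of the isomonodromic tau function}, Comm. Math. Phys. 294 (2010).
\bibitem{B17} M. Bertola, \emph{The Malgrange form and Fredholm determinants}, SIGMA 13 (2017), 046.
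\bibitem{BC} M. Bertola, M. Cafasso, \emph{The transition between the gap probabilities from the Pearcey to the Airy process: a Riemann--Hilbert approach}, Int. Math. Res. Not. (2012).
\bibitem{CGL} M. Cafasso, P. Gavrylenko, O. Lisovyy, \emph{Tau functions as Widom constants}, arXiv:1712.08546.
\bibitem{D} H. Desiraju, \emph{Fredholm determinant representation of the homogeneous Painlev\'e II $\tau$-function}, arXiv:2008.01142.
\bibitem{FIKN} A. S. Fokas, A. R. Its, A. A. Kapaev, V. Yu. Novokshenov, \emph{Painlev\'e Transcendents: The Riemann--Hilbert Approach}, AMS, 2006.
\bibitem{GL} P. Gavrylenko, O. Lisovyy, \emph{Fredholm determinant and Nekrasov sum representations of isomonodromic tau functions}, arXiv:1608.00958.
\bibitem{HN} Q. Hao, A. Neitzke, \emph{A new construction of $c=1$ Virasoro blocks}, arXiv:2407.04483.
\bibitem{IIKS} A. R. Its, A. G. Izergin, V. E. Korepin, N. A. Slavnov, \emph{Differential equations for quantum correlation functions}, Int. J. Mod. Phys. B 4 (1990).
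\bibitem{JM} M. Jimbo, T. Miwa, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II}, Physica D 2 (1981).
\bibitem{JMU} M. Jimbo, T. Miwa, K. Ueno, \emph{Monodromy preserving deformation of linear ordinary differential equations with rational coefficients I}, Physica D 2 (1981).
\bibitem{JKT} N. Joshi, A. V. Kitaev, P. A. Treharne, \emph{On the linearization of the Painlev\'e III--VI equations and reductions of the three-wave resonant system}, J. Math. Phys. 48 (2007).
\bibitem{KRSST} J. Kager, J. Rodrigues, R. Schiappa, M. Schwick, N. Tamarin, \emph{Exact solutions to matrix models and string theories: the local construction}, arXiv:2602.15101.
\bibitem{LNR} O. Lisovyy, H. Nagoya, J. Roussillon, \emph{Irregular conformal blocks and connection formulae for Painlev\'e V functions}, arXiv:1806.08344.
\bibitem{Palmer} J. Palmer, \emph{Zeros of the Jimbo, Miwa, Ueno tau function}, J. Math. Phys. 40 (1999).
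\bibitem{TW} C. A. Tracy, H. Widom, \emph{Level-spacing distributions and the Airy kernel}, Comm. Math. Phys. 159 (1994).
\end{thebibliography}

\end{document}
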